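\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{algorithm}
\usepackage{algorithmic}
\usepackage{booktabs}
\usepackage{enumerate}
\usepackage{fullpage}
\usepackage{hyperref}

\numberwithin{equation}{section}
\numberwithin{table}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{claim}[theorem]{Claim}
\newtheorem{fact}[theorem]{Fact}
\newtheorem{definition}[theorem]{Definition}

\newcommand{\eps}{\varepsilon}
\newcommand{\cost}{\mathrm{cost}}
\newcommand{\opt}{\mathrm{OPT}}
\newcommand{\LP}{\mathrm{LP}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\sA}{\mathcal{A}}
\newcommand{\sB}{\mathcal{B}}
\newcommand{\sC}{\mathcal{C}}
\newcommand{\sL}{\mathcal{L}}
\newcommand{\sX}{\mathcal{X}}

\begin{document}
\title{Individually Fair $k$-Clustering with the Optimal Fairness Factor}
\author{Claude}
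\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We give a deterministic LP rounding algorithm for individually fair $k$-median and $k$-means, and more generally for the sum of $p$-th powers of distances. In these problems each of $n$ points asks for a center within $\alpha$ times the radius of the smallest ball around it that holds $n/k$ points. A $(\beta,\gamma)$-approximation opens at most $k$ centers, pays at most $\beta$ times the best cost of meeting all requests, and stretches each request by at most $\gamma$. We obtain a $(\frac{3^p+1}{2}+\eps,3)$-approximation for all fixed $p\ge1$ and $\eps>0$. For $k$-median this is $(2+\eps,3)$, which improves on the $(84,7)$ of Mahabadi and Vakilian and the $(7.081+\eps,3)$ of Vakilian and Yal\c{c}{\i}ner.

We also show that the fairness factor $3$ is optimal. A factor of $2$ is achievable when cost is ignored. However, under the Exponential Time Hypothesis, any factor below $3$ forces an almost polynomial loss in cost, already for $\alpha=1$.
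\end{abstract}

\section{Introduction}\label{sec:intro}

A clustering of small total cost may serve some of its points very badly. When the points are people and the centers are schools or polling places, one wants a guarantee for each person as well. Jung, Kannan and Lutz~\cite{JKL20} proposed a guarantee that adapts to the local density. If $k$ centers serve a set $P$ of $n$ points, then every $n/k$ points have a claim to one center. Accordingly, the \emph{fair radius} $r_k(x)$ is the smallest radius at which the ball around $x$ holds $n/k$ points, and a set of centers is \emph{$\alpha$-fair} if every $x$ has a center within distance $\alpha r_k(x)$. They showed that a $2$-fair set of $k$ centers always exists and can be found greedily.

Mahabadi and Vakilian~\cite{MV20} were the first to optimize the clustering cost under this requirement. For $k$-median, their local search returns a $7\alpha$-fair solution that costs at most $84$ times as much as the best $\alpha$-fair one. We call this an $(84,7)$-approximation. Chakrabarty and Negahbani~\cite{CN21} obtained $(8,8)$ by LP rounding, and Vakilian and Yal\c{c}{\i}ner~\cite{VY22} obtained $(7.081+\eps,3)$ by a reduction to matroid median. To our knowledge the latter is the best known bound in general metrics; see also the recent account in~\cite{DKM26}.

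Two questions remain. Can the fairness factor be brought down to $2$ while the cost factor stays constant? And how small can the cost factor be made at the best possible fairness factor?

\subsection{Our Contribution}

We answer the first question and make substantial progress on the second. Throughout, $\cost(S)=\sum_{x\in P}d(x,S)^p$, so $p=1$ is $k$-median and $p=2$ is $k$-means. We write $\opt_\alpha$ for the least cost of an $\alpha$-fair set of at most $k$ centers.

\begin{theorem}\label{thm:main}
Fix $p\ge1$ and $\eps>0$. There is a deterministic polynomial time algorithm that, given $P$, $k$ and $\alpha$ for which an $\alpha$-fair $k$-clustering exists, finds $S\subseteq P$ with $|S|\le k$ such that
\[
d(x,S)\le 3\alpha\, r_k(x)\ \text{ for all }x\in P,
\qquad\text{and}\qquad
\cost(S)\le\Big(\frac{3^p+1}{2}+\eps\Big)\opt_\alpha .
\]
For $k$-means in Euclidean space the cost factor improves to $11/3+\eps$.
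\end{theorem}

\begin{theorem}\label{thm:hard}
Assume the Exponential Time Hypothesis (ETH). There is a constant $c_0>0$ such that for all fixed $p\ge1$ and $\gamma<3$, no polynomial time algorithm is an $\big(n^{1/(\log\log n)^{c_0}},\gamma\big)$-approximation for $1$-fair $k$-clustering.
\end{theorem}

Thus, under ETH, $3$ is exactly the least $\gamma$ for which the problem has an $(O(1),\gamma)$-approximation.

\begin{table}[h]
\centering
\begin{tabular}{lcccc}
\toprule
 & fairness & $k$-median cost & $k$-means cost & general $p$\\
\midrule
\cite{MV20} & $7$ & $84$ & $O(1)$ & $O(p)^p$\\
\cite{CN21} & $8$ & $8$ & $16$ & $2^{p+2}$\\
\cite{VY22} & $3$ & $7.081+\eps$ & $256+\eps$ & $16^p+\eps$\\
Theorem~\ref{thm:main} & $3$ & $2+\eps$ & $5+\eps$ & $(3^p+1)/2+\eps$\\
\bottomrule
\end{tabular}
\caption{Bicriteria guarantees in general metrics.}\label{tab:results}
\end{table}

Table~\ref{tab:results} compares the bounds. Measured in the $\ell_p$ norm $\cost^{1/p}$, our cost factor is below $3$ for every fixed $p$. It improves on~\cite{VY22} for every fixed $p$, and on both parameters of~\cite{CN21} for $p\le5$. The algorithm works for arbitrary radii and an arbitrary set of candidate centers (Theorem~\ref{thm:general}).

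\paragraph{Techniques.}
We start from the iterative randomized rounding of Byrka, Guo, Hu, Li, Wan and Wang~\cite{BGH+26}, which gives the factor $\frac{3^p+1}{2}+\eps$ without fairness constraints. Its basic step opens a fractional center and deletes the fractional centers that count it among their nearest unit of mass. That step, and the potential argument behind Claim~\ref{clm:admissible} and Lemma~\ref{lem:average}, are theirs. It is easy to see that the step respects radii up to a factor of $3$. The difficulty is the number of centers, which is $k$ only in expectation. In~\cite{BGH+26} it is first reduced to $k+O(1)$, and then to $k$ by the reduction of Li and Svensson~\cite{LS16}. That reduction closes centers on the basis of cost alone, so it does not preserve radii.

Our main new ingredient is a way to avoid the surplus. We put a price on fractional mass and show that at \emph{every} price some step is profitable, with a margin proportional to the change in mass. The margin allows the price to vary with the current mass and to rise steeply just above $k$. After a preprocessing in the style of~\cite{LS16,KLS18}, a greedy choice of steps then keeps the mass below $k+\eps$ at all times. Like~\cite{BGH+26} we stop early and finish with a cruder rounding. Ours uses two laminar families, one for fairness and one for cost. Theorem~\ref{thm:hard} is proved by a reduction from Densest $k$-Subgraph.

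\paragraph{What remains open.}
We do not show that the cost factor is optimal. In particular, we do not know whether fair $k$-median has a $(1+2/e+\eps,3)$-approximation, which would match the unconstrained bound of~\cite{OAI26}. Theorem~\ref{thm:hard} concerns $\alpha=1$, and so every algorithm that takes $\alpha$ as input, but it does not exclude a better factor for a particular larger $\alpha$. Finally, the exponent of our running time is $2^{O(p)}\eps^{-O(1)}$, so the algorithm is not a practical one.

\subsection{Other Related Work}

Bateni et al.~\cite{BCEL24} give a fast $(O(1),6)$-approximation for fair $k$-means. For the $k$-center objective a $(2,2)$-approximation is known~\cite{EFH+24}, so Theorem~\ref{thm:hard} separates $p=\infty$ from every finite $p$. Radius constraints have also been studied for $k$-median with a common radius~\cite{AS17} and for matroid median~\cite{BC23}.

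Dabas, Khuller and Maiti~\cite{DKM26} recently showed that $3$ is the fairness threshold for facility location, where they give a $(1.725,3)$-approximation. Their lower bound encodes Set Cover and uses that clients cannot be opened. In our setting every point can be opened, and the cost has to enforce the restriction. They also refute the subroutine behind a claimed $(4,2)$-approximation for fair $k$-median. Under ETH, Theorem~\ref{thm:hard} rules out any guarantee of that form in our model.

Without fairness, a $(2+\eps)$-approximation for $k$-median was first obtained in~\cite{CGL+25}. A recent preprint~\cite{OAI26} reaches $1+2/e+\eps$, which is optimal when the candidate centers are specified separately from the points. It also builds on~\cite{BGH+26} and ends with the reduction of~\cite{LS16}.

\section{Preliminaries}\label{sec:prelim}

Let $P$ be a finite set of points in a metric space with distance $d$. We write $B(v,t)=\{j\in P: d(v,j)\le t\}$, $d(v,S)=\min_{s\in S}d(v,s)$ with $d(v,\emptyset)=\infty$, and $a_+=\max\{a,0\}$.

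\begin{definition}[fair radius and $\alpha$-fair clustering~\cite{JKL20}]
For $x\in P$ let $r_k(x)=\min\{t:|B(x,t)|\ge |P|/k\}$. A set $S\subseteq P$ with $|S|\le k$ is an $\alpha$-fair $k$-clustering if $d(x,S)\le\alpha r_k(x)$ for all $x\in P$.
\end{definition}

\begin{definition}[bicriteria approximation~\cite{MV20}]
An algorithm is a $(\beta,\gamma)$-approximation if, whenever an $\alpha$-fair $k$-clustering exists, it returns a $\gamma\alpha$-fair $k$-clustering of cost at most $\beta\cdot\opt_\alpha$.
\end{definition}

We solve the following more general problem. Fair clustering is the case $F=P$, $\rho_j=\alpha r_k(j)$.

\begin{definition}[clustering with radii]
We are given clients $P$, candidate centers $F$, an integer $k$, and radii $\rho_j\in[0,\infty]$ for $j\in P$. A nonempty set $S\subseteq F$ is feasible if $|S|\le k$ and $d(j,S)\le\rho_j$ for all $j$. We let $\opt$ be the least cost of a feasible set, and $n=|P\cup F|$.
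\end{definition}

We assume that a feasible set exists. We also assume $\opt>0$, since otherwise $P$ itself is an optimal solution. For integer $p$ and rational distances all our computations are on rational numbers; for other $p$ we treat $p$-th powers as exactly computable, as is customary.

The cost factor is determined by one inequality, which is a rearrangement of the condition in~\cite{BGH+26}.

\begin{definition}[admissible constant]
A number $c\ge1$ is admissible if for every client $j$ and every finite family $J$ of candidate centers (repetitions allowed) with weights $x_i\ge0$, writing $d_i=d(i,j)$,
\begin{equation}\label{eq:admissible}
\sum_{i,i'\in J}x_ix_{i'}\big((d_i+d(i,i'))^p-c\,d_i^p\big)_+
\le (c-1)\Big(\sum_{i\in J}x_i\Big)\Big(\sum_{i\in J}x_id_i^p\Big).
\end{equation}
\end{definition}

\begin{claim}[\cite{BGH+26}]\label{clm:admissible}
In every metric space, $c=(3^p+1)/2$ is admissible.
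\end{claim}
\begin{proof}
By the triangle inequality and convexity,
\[
(d_i+d(i,i'))^p-c\,d_i^p\le(2d_i+d_{i'})^p-c\,d_i^p\le(2\cdot3^{p-1}-c)\,d_i^p+3^{p-1}d_{i'}^p .
\]
Since $c\le2\cdot3^{p-1}$, the right side is nonnegative and so also bounds the positive part of the left side. Multiply by $x_ix_{i'}$, sum, and use $3^p-c=c-1$.
\end{proof}

A family of sets is \emph{laminar} if any two of its members are disjoint or nested.

\begin{fact}\label{fact:laminar}
Let $\sC$ and $\sL$ be laminar families on a finite set $W$, and let $N\ge1$ be an integer. In polynomial time one can list a distribution over sets $Z\subseteq W$ such that each element lies in $Z$ with probability $1/N$, and always $\lfloor |X|/N\rfloor\le|Z\cap X|\le\lceil|X|/N\rceil$ for all $X\in\sC\cup\sL$.
\end{fact}

Indeed, the incidence matrix of a union of two laminar families is totally unimodular~\cite[Chapter~41]{Sch03}. So these bounds define an integral polytope in $[0,1]^W$, and we write its point $(1/N,\dots,1/N)$ as a convex combination of at most $|W|+1$ vertices.

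\paragraph{Parameters.}
Fix an admissible $c\le 3^p$ and $\eps\in(0,1/2]$ with $1/\eps$ an integer. The algorithm guesses $U$ with $\opt\le U\le2\,\opt$. One of the positive numbers $2^sd(i,j)^p$ with $i\in F$, $j\in P$ and $0\le s\le\lceil\log_2n\rceil$ has this property. We set
\begin{equation}\label{eq:parameters}
L=\Big\lceil\frac{8(c+1)24^p}{\eps^2}\Big\rceil,\quad
K=4L^2,\quad
\kappa=\frac{\eps^3}{8(c+1)K},\quad
\eta=\frac{\kappa}{2L},\quad
\tau=\frac{\eps\eta\, U}{2KL},\quad
N=\frac{2n}{\eps}.
\end{equation}
Note that $U/\tau=2^{O(p)}\eps^{-O(1)}$ is a constant and that $\tau<\eps U/24^p$.

\section{High Level Description of Our Algorithm}\label{sec:algorithm}

The algorithm has three parts. Part I solves an LP in which no undecided center matters much to the total cost. Part II opens centers one at a time, guided by a potential, until the remaining fractional centers carry a negligible share of the cost. Part III rounds what is left.

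\subsection{Initialization via a Sparse LP}

For a nonempty set $A\subseteq F$ and finite radii $R=(R_j)_{j\in P}$, let $\LP(A,R)$ be the program
\begin{align*}
\text{minimize}\quad&\textstyle\sum_{i\in F,\,j\in P}x_{ij}\,d(i,j)^p\\
\text{subject to}\quad
&\textstyle\sum_{i}y_i\le k,\qquad \sum_ix_{ij}=1\ \ (j\in P),\qquad 0\le x_{ij}\le y_i\le1,\\
&y_i=1\ \ (i\in A),\qquad x_{ij}=0\ \text{ whenever }d(i,j)>R_j,\\
&\textstyle\sum_jx_{ij}(3R_j)^p\le\tau y_i\ \ (i\in F\setminus A).
\end{align*}
The last constraint says that the clients of a center outside $A$ would cost at most $\tau$ even if each had to travel three times its radius.

\begin{lemma}[sparse LP]\label{lem:sparse}
Given $U$, one can compute a list of $n^{O(39^pU/\tau)}$ pairs $(A,R)$, in polynomial time per pair, each with $R_j\le\rho_j$ for all $j$. If $\opt\le U$, then for some pair in the list $\LP(A,R)$ has value at most $\opt$. (The proof is in Appendix~\ref{sec:missing}.)
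\end{lemma}

We call $(U,A,R)$ a \emph{correct guess} if $\opt\le U\le2\,\opt$ and $\LP(A,R)$ has value at most $\opt$.

Let $(x,y)$ be an optimal solution of $\LP(A,R)$. Replace each $i\in F\setminus A$ by $\lceil Ny_i\rceil$ \emph{tokens} located at $i$, and divide each $x_{ij}$ equally among them. A token stands for mass $1/N$, and opening a token means opening its location. From now on $x_{ij}$ denotes the share of token $i$, and $x_j(X)=\sum_{i\in X}x_{ij}$. Every token $i$ satisfies
\begin{equation}\label{eq:token}
x_{ij}\le\frac1N\ \text{ for all }j,\qquad x_{ij}>0\Rightarrow d(i,j)\le R_j,\qquad \sum_{j}x_{ij}(3R_j)^p\le\frac\tau N .
\end{equation}

\subsection{Moves and the Potential}

A \emph{state} consists of a set $S$ of open centers, a set $W$ of remaining tokens, and a number $z$ that records the net change in mass. Initially $S=A$, all tokens are in $W$, and $z=0$.

\begin{definition}[move]
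Suppose $|W|\ge N$. For $i\in W$, let $\Gamma(i)$ be the $N$ tokens of $W$ nearest to $i$, with ties broken so that $i\in\Gamma(i)$. For $u\in W$, let $T(u)=\{i\in W:u\in\Gamma(i)\}$; this set contains $u$. A move is a pair $(u,T)$ with $u\in W$ and $\emptyset\ne T\subseteq T(u)$. It adds the location of $u$ to $S$, deletes $T$ from $W$, and adds $1-|T|/N$ to $z$.
\end{definition}

Rounding up to tokens adds mass at most $n/N=\eps/2$. Hence every reachable state satisfies
\begin{equation}\label{eq:mass}
|S|+|W|/N\le k+\eps/2+z .
\end{equation}
For a client $j$, let $b_j=\min\{d(j,S),3R_j\}$ and
\begin{align}
\Phi_j&=(1-x_j(W))\,b_j^p+\sum_{i\in W}x_{ij}\min\{b_j^p,\;c\,d(i,j)^p\}\label{eq:phi1}\\
&=b_j^p-\sum_{i\in W}x_{ij}\big(b_j^p-c\,d(i,j)^p\big)_+ .\label{eq:phi2}
\end{align}
Thus $0\le\Phi_j\le b_j^p$, and $\Phi_j$ is nondecreasing in $b_j$. Let
\[
\Phi=\sum_j\Phi_j,\qquad V=\sum_j\sum_{i\in W}x_{ij}\,d(i,j)^p,\qquad
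g(z)=\eps U\cdot\begin{cases}(1-z/K)^{-1}&z\le0,\\[2pt] 1+z/K+z^2/(2K\kappa)&z\ge0.\end{cases}
\]
Here $\Phi$ estimates the final cost, $V$ is the LP cost of the remaining tokens, and $g$ is a positive increasing penalty on mass. The \emph{potential} of the state is
\[
\Psi=\Phi+\eps V+g(z).
\]
By~\eqref{eq:token} we have $V\le\tau|W|/N$. So whenever $V\ge\eps U/24^p$ we have $|W|\ge N$, and moves are defined.

Let $\Delta(u,T)$ be the change in $\Phi+\eps V$ caused by the move $(u,T)$. Opening $u$ without deleting any token decreases $\Phi$ by some amount $G(u)\ge0$. By~\eqref{eq:phi2}, the effect of then deleting $T$ is additive over its tokens:
\begin{equation}\label{eq:additive}
\Delta(u,T)=-G(u)+\sum_{i\in T}h(u,i),
\end{equation}
where, using~\eqref{eq:token} for the inequality,
\begin{equation}\label{eq:h}
h(u,i)=\sum_jx_{ij}\Big[\big(\min\{b_j,d(u,j)\}^p-c\,d(i,j)^p\big)_+-\eps\, d(i,j)^p\Big]\le\frac\tau N .
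\end{equation}

\begin{algorithm}[h]
\caption{Rounding algorithm for clustering with radii}\label{alg:main}
\begin{algorithmic}[1]
\STATE {\bfseries Input:} clients $P$, candidates $F$, budget $k$, radii $(\rho_j)$
\FOR{each guess $U$ and each pair $(A,R)$ of Lemma~\ref{lem:sparse} with $\LP(A,R)$ feasible}
\STATE {\bfseries I. Initialization}
\STATE solve $\LP(A,R)$; \ $S\leftarrow A$, \ $W\leftarrow$ all tokens, \ $z\leftarrow0$
\STATE {\bfseries II. Greedy Moves}
\WHILE{$V\ge\eps U/24^p$ and some move does not increase $\Psi$}
\STATE apply such a move
\ENDWHILE
\STATE {\bfseries III. Final Rounding}
\STATE list the distribution of Lemma~\ref{lem:final}
\STATE record $S\cup Z$ for every $Z$ in its support with $|S|+|Z|\le k$
\ENDFOR
\STATE {\bfseries return} the cheapest recorded set
\end{algorithmic}
\end{algorithm}

\begin{theorem}\label{thm:time}
Algorithm~\ref{alg:main} runs in time $n^{2^{O(p)}\eps^{-O(1)}}$ times a polynomial in the input length.
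\end{theorem}
\begin{proof}
The first factor bounds the number of guesses. For each guess there are at most $nN$ tokens, and every move deletes at least one. By~\eqref{eq:additive}, the best move with a given $u$ and a given size $|T|$ takes the tokens of $T(u)$ with the smallest values $h(u,i)$. So the loop condition can be tested in polynomial time. Part III is polynomial by Lemma~\ref{lem:final}.
\end{proof}

\section{Handling Fairness Constraints}\label{sec:fairness}

In this section we show that moves never endanger a radius, and that every reachable state can be completed to a solution that respects all radii up to a factor of $3$. Call a client $j$ \emph{covered} if $d(j,S)\le3R_j$, and \emph{intact} if $x_j(W)=1$. Let $W_j=\{i\in W:x_{ij}>0\}$. By~\eqref{eq:token}, if $j$ is intact then $W_j$ consists of at least $N$ tokens, all within distance $R_j$ of $j$.

\begin{lemma}\label{lem:invariant}
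In every reachable state, each client is covered or intact.
\end{lemma}
\begin{proof}
A client that is not intact initially is partly assigned to $A$, and so is covered. Covered clients stay covered. Suppose that $j$ is intact and a move $(u,T)$ deletes some $i\in W_j$. Before the move, all tokens of $W_j$ are within $2R_j$ of $i$, and there are at least $N$ of them. Since $u\in\Gamma(i)$, we get $d(u,i)\le2R_j$. Hence $d(u,j)\le3R_j$, and $j$ is covered after the move.
\end{proof}

To control the cost of the final rounding we use one laminar family that serves all clients at all scales. Rounding along a laminar family goes back to~\cite{BSS10}, and related guarantees with one scale per client appear in~\cite{HLP+19}. Let $W(v,t)$ be the set of tokens of $W$ within distance $t$ of $v$.

\begin{lemma}[laminar family]\label{lem:laminar}
One can compute in polynomial time a laminar family $\sL$ on $W$, with $W\in\sL$, such that for every client $j$ and every $t\ge0$ some $X\in\sL$ satisfies $X\subseteq W(j,24t)$ and $|X|\ge|W(j,t)|$.
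\end{lemma}
\begin{proof}
Let $t_0$ be one fifth of the smallest positive distance, and let $t_\ell=4^\ell t_0$. We build levels $\ell=0,1,\dots$, up to the first one where $t_\ell$ exceeds the diameter. At level $\ell$, scan the clients $v$ in nonincreasing order of $|W(v,t_\ell)|$. Select $v$ if it is farther than $4t_\ell$ from all clients already selected at this level. For a selected $v$, let $X_{v,\ell}$ be the union of $W(v,t_\ell)$ and all sets of lower levels that meet $W(v,t_\ell)$. The family $\sL$ consists of these sets and $W$.

By induction $X_{v,\ell}\subseteq W(v,2t_\ell)$, since sets of lower levels have diameter at most $4t_{\ell-1}=t_\ell$. So the sets of one level are disjoint. Assume that the levels below $\ell$ form a laminar family, and let $Y$ be a lower set that meets $X_{v,\ell}$. If $Y$ meets $W(v,t_\ell)$, then $Y\subseteq X_{v,\ell}$. Otherwise $Y$ meets a lower set $Y'$ that meets $W(v,t_\ell)$. Then $Y'\not\subseteq Y$, so $Y\subseteq Y'\subseteq X_{v,\ell}$. Hence $\sL$ is laminar.

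Now fix $j$ and $t$. If $t\le t_0$, then $X_{j,0}=W(j,t)$ works. If $t$ exceeds the diameter, then $W$ works. Otherwise take $\ell$ with $t\le t_\ell<4t$. By the scanning order, some selected $v$ has $d(j,v)\le4t_\ell$ and $|W(v,t_\ell)|\ge|W(j,t_\ell)|$. So $|X_{v,\ell}|\ge|W(j,t)|$ and $X_{v,\ell}\subseteq W(j,6t_\ell)\subseteq W(j,24t)$.
\end{proof}

The point of the next lemma is that the large constant multiplies only $V$.

\begin{lemma}[final rounding]\label{lem:final}
Given a reachable state, one can list in polynomial time a distribution over sets $Z\subseteq W$ such that
\begin{enumerate}[(a)]
\item always $d(j,S\cup Z)\le3R_j$ for all clients $j$;
\item $\E[\cost(S\cup Z)]\le\Phi+24^pV$;
\item if $|S|+|W|/N\le k+\eps$, then $\Pr[\,|S|+|Z|\le k\,]\ge1-\eps$.
\end{enumerate}
\end{lemma}
\begin{proof}
Scan the intact clients in nondecreasing order of $R_j$, and add $W_j$ to a family $\sC$ if it is disjoint from all sets already in $\sC$. This is the filtering of~\cite{Ple87}, and the chosen sets play the role of the critical balls of~\cite{MV20,VY22}. Apply Fact~\ref{fact:laminar} to $\sC$ and the family $\sL$ of Lemma~\ref{lem:laminar}.

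(a) By Lemma~\ref{lem:invariant} we may assume that $j$ is intact. Then $W_j$ meets some $W_{j'}\in\sC$ with $R_{j'}\le R_j$. Since $|W_{j'}|\ge N$, the set $Z$ contains a token of $W_{j'}$. This token is within $R_j+2R_{j'}\le3R_j$ of $j$.

(b) For $X\in\sL$, the number $|Z\cap X|$ has mean $|X|/N$ and equals the floor or the ceiling of its mean. Hence $\Pr[Z\cap X=\emptyset]=(1-|X|/N)_+$. By Lemma~\ref{lem:laminar} and~\eqref{eq:token}, for all $t\ge0$,
\[
\Pr[d(j,Z)>24t]\le\big(1-|W(j,t)|/N\big)_+\le1-x_j(W(j,t)).
\]
So $d(j,Z)$ is stochastically dominated by the variable that equals $24\,d(i,j)$ with probability $x_{ij}$ for $i\in W$, and equals $\infty$ otherwise. Therefore
\[
\E[d(j,S\cup Z)^p]\le(1-x_j(W))\,d(j,S)^p+24^p\sum_{i\in W}x_{ij}\,d(i,j)^p .
\]
The first term is zero if $j$ is intact. Otherwise $j$ is covered, so $d(j,S)=b_j$ and the term is at most $\Phi_j$ by~\eqref{eq:phi1}. Summing over $j$ gives (b).

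(c) Since $W\in\sL$, the size $|Z|$ is the floor or the ceiling of its mean $|W|/N$. If this mean is at most $k-|S|$, then so is $|Z|$. Otherwise its floor is $k-|S|$, and $|Z|$ exceeds the floor with probability at most $\eps$.
\end{proof}

\section{Analysis of the Rounding Algorithm}\label{sec:analysis}

It remains to show that, for a correct guess, Part II cannot get stuck while $V$ is large. Section~\ref{sec:average} bounds the average effect of a move. Section~\ref{sec:price} deduces that a good move exists at every price of mass. Section~\ref{sec:budget} applies this with the price $g'(z)$.

\subsection{The Average Effect of a Move}\label{sec:average}

Every token lies in exactly $N$ of the sets $T(u)$. So the mass changes $m_u=1-|T(u)|/N$ of the moves $(u,T(u))$ satisfy
\begin{equation}\label{eq:balance}
\sum_{u\in W}m_u=0 .
\end{equation}

\begin{lemma}\label{lem:average}
Suppose $|W|\ge N$. There are numbers $a_u\ge\Delta(u,T(u))$, for $u\in W$, such that
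\begin{enumerate}[(i)]
\item $\sum_{u\in W}a_u\le-\eps NV$;
\item $\sum_{u\in W'}a_u\le N\Phi$ for every $W'\subseteq W$;
\item $a_u\ge-2\tau$ whenever $m_u\ge0$.
\end{enumerate}
\end{lemma}
\begin{proof}
Fix a client $j$, and abbreviate $x_i=x_{ij}$, $d_i=d(i,j)$ and $b=b_j$. Let
\[
J=\{i\in W:c\,d_i^p<b^p\},\qquad s=\sum_{i\in J}x_i,\qquad v=\sum_{i\in J}x_id_i^p,
\]
so that $s\le 1$ and $\Phi_j=(1-s)b^p+cv$. We have two upper bounds on the change in $\Phi_j$ under the move $(u,T(u))$. The first is $d_u^p-\Phi_j$, because the new value of $b_j$ is at most $d_u$. The second is
\[
H_u=\sum_{i\in T(u)\cap J}x_i\big(\min\{b,d_u\}^p-c\,d_i^p\big)_+ ,
\]
because opening $u$ does not increase $\Phi_j$, and by~\eqref{eq:phi2} the deletions then add $H_u$. Let $\theta_{uj}=Nx_u$ for $u\in J$, and $\theta_{uj}=0$ for $u\notin J$. By~\eqref{eq:token}, $\theta_{uj}\in[0,1]$. Averaging the two bounds with this weight, the change in $\Phi_j$ is at most
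\[
\pi_{uj}-\theta_{uj}\Phi_j,\qquad\text{where}\quad\pi_{uj}=\theta_{uj}d_u^p+(1-\theta_{uj})H_u\ge0 .
\]
We claim that
\begin{equation}\label{eq:client}
\sum_{u\in W}\pi_{uj}\le Ns\,\Phi_j=\sum_{u\in W}\theta_{uj}\Phi_j .
\end{equation}

For $i\in J$ let $e_i=\max_{u\in\Gamma(i)}(\min\{b,d_u\}^p-c\,d_i^p)_+$. If $i'\in J\setminus\Gamma(i)$, then every $u\in\Gamma(i)$ has $d(i,u)\le d(i,i')$. Hence
\begin{equation}\label{eq:e}
e_i\le b^p-c\,d_i^p,\qquad\text{and}\qquad e_i\le\big((d_i+d(i,i'))^p-c\,d_i^p\big)_+\ \text{ for all }i'\in J\setminus\Gamma(i).
\end{equation}
Since $|\Gamma(i)|=N$, we also have $\frac1N\sum_{u\in\Gamma(i)}(1-\theta_{uj})=(1-s)+\sum_{i'\in J\setminus\Gamma(i)}x_{i'}$. Exchanging the sums over $u$ and $i$,
\begin{align*}
\frac1N\sum_{u\in W}\pi_{uj}
&\le v+\sum_{i\in J}x_ie_i\Big((1-s)+\sum_{i'\in J\setminus\Gamma(i)}x_{i'}\Big)\\
&\le v+(1-s)(s\,b^p-cv)+(c-1)sv&&\rhd\text{by \eqref{eq:e} and \eqref{eq:admissible}}\\
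&=s\,\Phi_j-(c-1)(1-s)v .
\end{align*}
This proves~\eqref{eq:client}. Now define
\[
a_u=\sum_j(\pi_{uj}-\theta_{uj}\Phi_j)-\eps\sum_{i\in T(u)}\sum_jx_{ij}\,d(i,j)^p .
\]
The last term, with its sign, is the change in $\eps V$, so $a_u\ge\Delta(u,T(u))$. Summed over $u$ this term equals $-\eps NV$, and~\eqref{eq:client} gives (i). For (ii), use $a_u\le\sum_j\pi_{uj}$, $\pi_{uj}\ge0$, and~\eqref{eq:client} with $s\le1$. For (iii), \eqref{eq:token} gives $\sum_j\theta_{uj}\Phi_j\le N\sum_jx_{uj}(3R_j)^p\le\tau$. It also bounds the absolute value of the last term by $\tau|T(u)|/N$, which is at most $\tau$ when $m_u\ge0$.
\end{proof}

\subsection{A Good Move at Every Price}\label{sec:price}

For any $\lambda>0$, averaging gives a move with $\Delta+\lambda m\le0$, where $m$ is its change in mass. The strict decrease in part (i) above yields an additional margin.

\begin{lemma}\label{lem:price}
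Suppose $V\ge\eps U/24^p$ and $\Phi\le(c+1)U$. For every $\lambda>0$ there is a move $(u,T)$ whose mass change $m=1-|T|/N$ satisfies $-L\le m\le1$ and
\[
\text{(a) }\ \Delta(u,T)\le-\lambda\Big(m+\frac{|m|}{L}\Big),\qquad
\text{(b) }\ \Delta(u,T)\le L\tau,\qquad
\text{(c) }\ \lambda m\le2\tau .
\]
\end{lemma}
\begin{proof}
We first show that some $u\in W$ satisfies
\begin{equation}\label{eq:margin}
a_u\le-\lambda\big(m_u+2|m_u|/L\big).
\end{equation}
Suppose not, and let $D=\sum_{u:m_u<0}|m_u|$. By~\eqref{eq:balance}, $\sum_u|m_u|=2D$. Summing the reverse of~\eqref{eq:margin} over all $u$ and using Lemma~\ref{lem:average}(i) gives $\eps NV<4\lambda D/L$. Summing it over those $u$ with $m_u<0$ and using Lemma~\ref{lem:average}(ii) gives $N\Phi\ge\lambda(1-2/L)D\ge\lambda D/2$. Together, $\eps V<8\Phi/L\le\eps^2U/24^p$, a contradiction.

Fix $u$ as in~\eqref{eq:margin}, and let $t=|T(u)|/N$.
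\begin{itemize}
\item If $t\le L$, take $T=T(u)$. Then (a) follows from~\eqref{eq:margin}. Part (c) is trivial if $m\le0$, and otherwise $\lambda m\le-a_u\le2\tau$ by Lemma~\ref{lem:average}(iii).
\item If $t>L$, let $T$ consist of the $LN$ tokens of $T(u)$ with the smallest values $h(u,i)$. Then $m=1-L<0$, so (c) holds. By~\eqref{eq:additive}, $G(u)\ge0$ and~\eqref{eq:margin},
\[
\Delta(u,T)\le\frac Lt\,\Delta(u,T(u))\le\frac Lt\,\lambda\Big(1-\frac2L\Big)(t-1)\le\lambda(L-2)\le\lambda\Big(1-\frac1L\Big)(L-1),
\]
which is (a).
\end{itemize}
In both cases $|T|\le LN$, so (b) follows from~\eqref{eq:additive} and~\eqref{eq:h}.
\end{proof}

\subsection{Staying Within the Budget}\label{sec:budget}

\begin{lemma}\label{lem:progress}
If $V\ge\eps U/24^p$ and $\Phi\le(c+1)U$, then some move does not increase $\Psi$.
\end{lemma}
\begin{proof}
Let $\lambda_0=\eps U/K$. The derivative $g'(z)$ equals $\lambda_0(1-z/K)^{-2}$ for $z\le0$ and $\lambda_0(1+z/\kappa)$ for $z\ge0$. It is positive, continuous and increasing. The function $\ln g'$ is $(2/K)$-Lipschitz on $(-\infty,0]$ and $(1/\kappa)$-Lipschitz on the whole line.

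Take the move of Lemma~\ref{lem:price} for $\lambda=g'(z)$, and let $I$ be the interval with endpoints $z$ and $z+m$. We must show that $\Delta(u,T)+g(z+m)-g(z)\le0$.
\begin{itemize}
\item \emph{Case $z\le-1$ or $|m|\le\eta$.} If $z\le-1$, then $I\subseteq(-\infty,0]$, and $\ln g'$ varies on $I$ by at most $2L/K=1/(2L)$. If $|m|\le\eta$, it varies by at most $\eta/\kappa=1/(2L)$. Either way $|g'-\lambda|\le\lambda/L$ on $I$. Hence $g(z+m)-g(z)\le\lambda(m+|m|/L)$, and (a) finishes this case.
\item \emph{Case $z>-1$ and $|m|>\eta$.} On $I$ we have $g'\ge g'(-1-L)\ge\lambda_0/2$. By~\eqref{eq:parameters}, $\lambda_0\eta/2=L\tau$. If $m>\eta$, then $\lambda m>L\tau\ge2\tau$, contradicting (c). So $m<-\eta$ and $g(z+m)-g(z)\le-L\tau$. Now (b) finishes the proof.\qedhere
\end{itemize}
\end{proof}

\begin{theorem}\label{thm:general}
On any feasible instance of clustering with radii, Algorithm~\ref{alg:main} returns at most $k$ centers that serve each client $j$ within distance $3\rho_j$ and have cost at most $\frac{c+6\eps}{1-\eps}\,\opt$.
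\end{theorem}
\begin{proof}
Every recorded set has at most $k$ centers. It meets the distance bound by Lemma~\ref{lem:final}(a), since $R_j\le\rho_j$. So it suffices to show that a correct guess records a cheap set.

Initially $1-x_j(W)$ is the fraction of $j$ that the LP assigns to $A$, and $b_j\le d(j,A)$. By~\eqref{eq:phi1} we therefore start with $\Phi\le c\cdot\opt$. Also $V\le\opt\le U$ and $g(0)=\eps U$. Since $\Psi$ never increases, throughout Part II
\[
\Phi+\eps V+g(z)\le c\cdot\opt+2\eps U\le(c+1)U .
\]
All three terms on the left are nonnegative. So $\Phi\le(c+1)U$, and by Lemma~\ref{lem:progress} the loop ends only when $V<\eps U/24^p$. Moreover $g(\eps/2)>\eps^3U/(8K\kappa)=(c+1)U$, so $z<\eps/2$ at all times. By~\eqref{eq:mass}, the final state has $|S|+|W|/N\le k+\eps$.

By Lemma~\ref{lem:final}, $\E[\cost(S\cup Z)]\le c\cdot\opt+3\eps U\le(c+6\eps)\opt$, and $S\cup Z$ is recorded with probability at least $1-\eps$. As costs are nonnegative, some recorded set has cost at most $(c+6\eps)\opt/(1-\eps)$.
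\end{proof}

\begin{corollary}[restatement of Theorem~\ref{thm:main}]
For all fixed $p\ge1$ and $\eps>0$, $\alpha$-fair $k$-clustering has a deterministic polynomial time $(\frac{3^p+1}{2}+\eps,3)$-approximation. Euclidean $\alpha$-fair $k$-means has an $(\frac{11}{3}+\eps,3)$-approximation.
\end{corollary}
\begin{proof}
Apply Theorems~\ref{thm:time} and~\ref{thm:general} with $F=P$, $\rho_j=\alpha r_k(j)$ and a suitably smaller $\eps$. The constant $c$ is given by Claim~\ref{clm:admissible}, or by Claim~\ref{clm:euclid} in the Euclidean case.
\end{proof}

\section{Hardness of Fairness Factors Below Three}\label{sec:hardness}

In this section we prove Theorem~\ref{thm:hard}. The \emph{density} of a set of $h$ vertices in a graph is the number of edges it induces divided by $\binom h2$.

\begin{theorem}[Manurangsi~\cite{Man17}]\label{thm:dks}
There is a constant $c_1>0$ such that, assuming ETH, no polynomial time algorithm can, given a graph on $\nu$ vertices and an integer $h\le\nu$, distinguish the case that the graph has an $h$-clique from the case that every set of $h$ vertices has density at most $\nu^{-1/(\log\log\nu)^{c_1}}$.
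\end{theorem}

In our reduction each edge becomes a heavy site, and there are too few centers for all of these sites. A cheap solution leaves only a few heavy sites empty. Fairness then forces it to spend centers on the endpoints of the corresponding edges, which it can afford only if those edges form a dense subgraph.

\subsection{Construction of the Instance}

Let $G$ be a graph with $\nu$ vertices and edge set $E$, and let $\mu=\binom h2$. We may assume $h\ge5$ and $|E|\ge\mu$, since otherwise we can test for an $h$-clique directly. Put $q=\lfloor(h-1)/4\rfloor$ and $m=\mu-hq$. Then $q\ge(h-1)/8$ and $m\ge\mu/2$.

\paragraph{Main sites.}
There are three kinds of main sites.
\begin{itemize}
\item $\sA$ contains $q$ copies of each non-isolated vertex.
\item $\sB=E$ contains one site for each edge.
\item $\sX$ contains all pairs $(a,b)\in\sA\times\sB$ such that $a$ is a copy of an endpoint of $b$.
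\end{itemize}
Make each site $(a,b)\in\sX$ adjacent to $a$ and to $b$. Thus each $b\in\sB$ has $2q$ neighbors. The distance between two main sites is their distance in this graph, truncated at $3$.

Let $w=2(2q|\sA|+|\sX|+\nu)$. Place $2q$ points at each site of $\sA$, one point at each site of $\sX$, and $w-2q-1\ge w/2$ points at each site of $\sB$. The number $n_0$ of these points is at most $(|E|+1)w$.

\paragraph{Remote sites.}
These serve only to make $n/k$ equal to $w$. Let $f=2m+2$, $k=|E|-m+f$ and $n=kw$. Then $n-n_0\ge(m+1)w\ge f$. Create $f$ remote sites and distribute $n-n_0$ further points among them, at least one each. Let $C=2^pw(\mu+1)$, and put each remote site at distance $\Lambda=\lceil\nu C\rceil+1$ from all other sites.

Distinct points at the same site are at distance $1/n$, and other pairs of points inherit the distance of their sites. This defines a metric on a set $P$ of $n$ points, where $\nu\le n\le\nu^{O(1)}$.

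\begin{claim}\label{clm:radii}
Points at sites of $\sX$ have fair radius $1$. Points at sites of $\sA\cup\sB$ have fair radius at least $2$. All points have fair radius at least $1/n$.
\end{claim}
\begin{proof}
We have $n/k=w\ge2$, which gives the last statement. The point at $(a,b)\in\sX$ has no other point at distance less than $1$, and its ball of radius $1$ holds $1+2q+(w-2q-1)=w$ points. A ball of radius less than $2$ holds at most $2q+|\sX|<w$ points if it is centered in $\sA$, and at most $(w-2q-1)+2q<w$ points if it is centered in $\sB$.
\end{proof}

\subsection{Analysis of the Reduction}

\begin{lemma}[completeness]\label{lem:yes}
If $G$ has an $h$-clique, then $P$ has a $1$-fair $k$-clustering of cost at most $C$.
\end{lemma}
\begin{proof}
Open one center at each remote site, at each copy of a clique vertex, and at each edge that is not in the clique. This uses $f+hq+|E|-\mu=k$ centers.

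Points at these sites are within $1/n$ of a center. For each $(a,b)\in\sX$, one of $a$ and $b$ has a center, at distance $1$. A clique edge is at distance $2$ from the copies of its endpoints. A copy of a vertex outside the clique is at distance $2$ from an edge incident to that vertex, and this edge has a center. By Claim~\ref{clm:radii} the clustering is $1$-fair. Its cost is at most $1+2^p(\mu w+2q|\sA|+|\sX|)\le C$.
\end{proof}

\begin{lemma}[soundness]\label{lem:no}
Let $1\le\beta\le\nu$ and $\gamma<3$. If $P$ has a $\gamma$-fair $k$-clustering of cost at most $\beta C$, then some $h$ vertices of $G$ have density at least $(2^{p+5}\beta)^{-2}$.
\end{lemma}
\begin{proof}
Since $\Lambda^p>\beta C$, every remote site has a center. So the main sites have at most $|E|-m$ centers. Let $\sB_0$ be the set of sites in $\sB$ without a center. Each contributes at least $w/2$ to the cost, so $|\sB_0|\le2\beta C/w\le2^{p+2}\beta\mu$. The number $t$ of centers at sites of $\sA\cup\sX$ satisfies
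\[
t\le(|E|-m)-(|E|-|\sB_0|)=|\sB_0|-m .
\]
For each center at a site $a\in\sA$, mark $a$. For each center at a site $(a,b)\in\sX$, mark both $a$ and $b$. This marks at most $t$ sites of $\sA$ and at most $t$ sites of $\sB$. Hence the set $\sB_1$ of unmarked sites in $\sB_0$ has size at least $m$.

Let $b\in\sB_1$, and let $a$ be any copy of an endpoint of $b$. By Claim~\ref{clm:radii}, the point at $(a,b)$ has a center at distance less than $3$. This center is at $a$, at $b$, or at a site of $\sX$ adjacent to $a$ or $b$. Since $b$ has no center and is unmarked, $a$ is marked. Thus all $q$ copies of every endpoint of an edge in $\sB_1$ are marked. The set $Y$ of these endpoints therefore satisfies
\[
|Y|\le\frac tq\le 2^{p+2}\beta\mu\cdot\frac{8}{h-1}=2^{p+4}\beta h,
\]
and it induces at least $m\ge\mu/2$ edges. If $|Y|\le h$, then any $h$ vertices that include $Y$ have density at least $1/2$. Otherwise, a random $h$-subset of $Y$ has expected density at least
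\[
\frac12\cdot\frac{h(h-1)}{|Y|(|Y|-1)}\ge\frac{h^2}{4|Y|^2}\ge(2^{p+5}\beta)^{-2}.\qedhere
\]
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:hard}]
Let $c_0=c_1+1$ and $\beta=n^{1/(\log\log n)^{c_0}}$. Since $\nu\le n\le\nu^{O(1)}$, for all large $\nu$ we have $\beta\le\nu$ and $(2^{p+5}\beta)^2<\nu^{1/(\log\log\nu)^{c_1}}$.

Suppose that a polynomial time $(\beta,\gamma)$-approximation exists for some $\gamma<3$. Run it on $P$ for its polynomial time bound, and accept if it outputs a $\gamma$-fair $k$-clustering of cost at most $\beta C$. By Lemma~\ref{lem:yes}, we accept if $G$ has an $h$-clique. By Lemma~\ref{lem:no}, we reject if every $h$ vertices have density at most $\nu^{-1/(\log\log\nu)^{c_1}}$. This contradicts Theorem~\ref{thm:dks}.
\end{proof}

\appendix

\section{Missing Proofs}\label{sec:missing}

The idea of guessing the few expensive regions of an optimal solution is from~\cite{LS16}. The idea of turning such a guess into radius bounds and per-center cost constraints is from~\cite{KLS18}.

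\begin{proof}[Proof of Lemma~\ref{lem:sparse}]
Let $\sigma=\tau/39^p$. For $v\in P\cup F$ define
\[
\omega(v)=\min\{t\ge0:\ |B(v,t)|\cdot t^p\ge\sigma\}.
\]
The minimum exists because $|B(v,t)|\,t^p$ is nondecreasing, right-continuous and unbounded in $t$. Since $B(v,t)\subseteq B(v',t+d(v,v'))$, we have $\omega(v')\le\omega(v)+d(v,v')$.

The list has one pair $(A,R)$ for each choice of $Q\subseteq P$ and $A\subseteq F$ with $|Q|\le U/\sigma$ and $1\le|A|\le2U/\sigma+1$. Its radii are
\[
R_j=\begin{cases}\min\{\rho_j,\ d(j,A)\}&\text{if }d(j,Q)\le2\omega(j),\\ \min\{\rho_j,\ 2\omega(j)\}&\text{otherwise.}\end{cases}
\]

Assume $\opt\le U$. Let $O$ be an optimal solution, and assign every client to a nearest center of $O$. Call a client $j$ \emph{far} if $d(j,O)>2\omega(j)$. Scan the far clients in nondecreasing order of $\omega$, and add $j$ to $Q$ if $B(j,\omega(j))$ is disjoint from the corresponding balls of the clients already in $Q$. Then every far client $j$ has $d(j,Q)\le2\omega(j)$. For $j\in Q$, all clients in $B(j,\omega(j))$ are farther than $\omega(j)$ from $O$, so together they pay at least $\sigma$. Hence $|Q|\le U/\sigma$.

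Let $A\subseteq O$ consist of the centers that serve the clients of $Q$, the centers whose clusters cost more than $\sigma$, and one arbitrary center. Then $1\le|A|\le2U/\sigma+1$. For this choice of $Q$ and $A$, every client $j$ satisfies
\begin{equation}\label{eq:R}
d(j,O)\le R_j\le4\omega(j)+d(j,O).
\end{equation}
The first inequality holds because $O$ is feasible, $A\subseteq O$, and a client with $d(j,Q)>2\omega(j)$ is not far. The second is clear if $d(j,Q)>2\omega(j)$. Otherwise take $j'\in Q$ with $d(j,j')\le2\omega(j)$. Then
\[
R_j\le d(j,A)\le d(j,j')+d(j',O)\le2d(j,j')+d(j,O)\le4\omega(j)+d(j,O).
\]

We show that the integral solution given by $O$ is feasible for $\LP(A,R)$. By~\eqref{eq:R}, only the last constraint needs checking. Let $o\in O\setminus A$ have a nonempty cluster $P_o$, and put $t=(2\sigma/|P_o|)^{1/p}$. The cluster costs at most $\sigma$, so at least half of its clients lie in $B(o,t)$. Thus $|B(o,t)|\,t^p\ge\sigma$, and $\omega(o)\le t$. For $j\in P_o$ we get $\omega(j)\le t+d(j,o)$, and so $R_j\le4t+5d(j,o)$ by~\eqref{eq:R}. Minkowski's inequality gives
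\[
\Big(\sum_{j\in P_o}R_j^p\Big)^{1/p}\le4(2\sigma)^{1/p}+5\sigma^{1/p}\le13\,\sigma^{1/p}.
\]
Hence $\sum_{j\in P_o}(3R_j)^p\le39^p\sigma=\tau$, as required.
\end{proof}

\section{Fair $k$-Means in Euclidean Space}\label{sec:euclid}

The constant below is due to~\cite{BGH+26}, who obtain it with $k$ centers in expectation. We include a short proof. For $p=2$ the algorithm can be run on squared distances and squared radii, so no square roots are needed.

\begin{claim}\label{clm:euclid}
For $p=2$ and Euclidean distances, $c=11/3$ is admissible.
\end{claim}
\begin{proof}
Fix $i,i'\in J$. Let $a=d_i$, $b=d_{i'}$, $t=d(i,i')$ and $s=a+b\ge t$. We first show that
\[
\big((a+t)^2-ca^2\big)_++\big((b+t)^2-cb^2\big)_+\le\tfrac83t^2 .
\]
Each term is at most $2t^2$, since $(a+t)^2\le2a^2+2t^2$ and likewise for $b$. This settles the case where one term is zero. If both are positive, their sum is
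\[
2t^2+2ts-\tfrac83(a^2+b^2)\le2t^2+2ts-\tfrac43s^2=\tfrac83t^2-\tfrac23(s-t)(2s-t)\le\tfrac83t^2 .
\]
So the left side of~\eqref{eq:admissible} is at most $\frac43\sum_{i,i'}x_ix_{i'}d(i,i')^2$. If $v_i$ is the vector from $j$ to $i$, then
\[
\sum_{i,i'}x_ix_{i'}\|v_i-v_{i'}\|^2=2\Big(\sum_ix_i\Big)\Big(\sum_ix_id_i^2\Big)-2\Big\|\sum_ix_iv_i\Big\|^2 .
\]
Dropping the last term gives~\eqref{eq:admissible} with $c-1=8/3$.
\end{proof}

\end{document}
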